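\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\X}{\mathscr X}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\lcm}{lcm}

\newtheoremstyle{res}{}{}{\itshape}{}{\bfseries}{.}{5pt}{\thmnumber{(#2)} \thmname{#1}}
\theoremstyle{res}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheoremstyle{rem}{}{}{\normalfont}{}{\bfseries}{.}{5pt}{\thmnumber{(#2)} \thmname{#1}}
\theoremstyle{rem}
\newtheorem{remarks}[subsection]{Remarks}
\newtheorem{example}[subsection]{Example}
\newtheorem{examples}[subsection]{Examples}
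\newtheoremstyle{pt}{}{}{\normalfont}{}{\bfseries}{}{5pt}{(\thmnumber{#2})\thmnote{ #3.}}
\theoremstyle{pt}
\newtheorem{point}[subsection]{}

\title[Indices of varieties over $p$-adic fields]{Indices of varieties over $p$-adic fields, multiplicities, and cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$ and let $N$ be a positive integer prime to $p$.
We determine all linear congruences satisfied by the Chern numbers of the smooth projective $K$-varieties of index divisible by $N$: their cobordism classes span the ideal of the Lazard ring generated by the elements $\frac Nd[\PP^{d-1}]$, for $d$ dividing $N$.
This is the counterpart for $p$-adic fields of a theorem of Esnault, Levine, and Wittenberg on strictly henselian fields.
For prime $N$ we also solve the problem over fields of iterated Laurent series, where the answer is the Landweber ideal whose height is the cohomological dimension of the field.
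We then give applications to rationally connected varieties, surfaces, and threefolds.
The last section discusses the case where $p$ divides $N$, which we settle only in part.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field and let $X$ be a smooth projective $K$-variety.
The \emph{index} $\ind(X)$ of $X$ is the greatest common divisor of the degrees of its closed points.
Every Chern number of $X$, being the degree of a zero-cycle, is a multiple of $\ind(X)$.
Over fields of arithmetic interest stronger divisibilities can hold, and each of them gives a numerical criterion for the existence of zero-cycles of small degree.

The Chern numbers of $X$ are recorded by its \emph{cobordism class} $[X]$, an element of the Lazard ring $\LL$.
Finding all such divisibilities over a $p$-adic field therefore amounts to answering the following question.

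\smallskip
\noindent{\bf Question:} Given a $p$-adic field $K$ and a positive integer $N$, what is the subgroup $J_N(K)$ of $\LL$ spanned by the $K$-varieties of index divisible by $N$?

\medskip

In dimension one the answer is known.
The index of a curve of genus $g$ divides $2g-2$, and by work of Clark \cite{Clark} and Sharif \cite{Sharif} there is no other restriction on the pair formed by the genus and the index.
In arbitrary dimension, the analogous problem for a henselian discretely valued field with \emph{algebraically closed} residue field was treated by Esnault, Levine, and Wittenberg \cite{ELW}.
They proved that, away from the residue characteristic, the index of $X$ divides the Euler characteristic of every coherent sheaf on $X$, and deduced that it divides $[X]$.

Both statements fail over a $p$-adic field, already for a conic without rational points.
Colliot-Th\'el\`ene and Saito \cite{CTS} and Gabber, Liu, and Lorenzini \cite{GLL} expressed the index in terms of the special fiber of a regular model.
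However, the bounds known to us that are specific to $p$-adic fields and involve only the geometric generic fiber concern particular families, such as hypersurfaces of prime degree \cite{KK} and intersections of two quadrics \cite{CV}.

Our first result answers the question in all dimensions, for all $N$ prime to $p$.

\medskip
\noindent{\bf Theorem (see Theorem~\ref{thm_main}).}
{\it Let $K$ be a finite extension of $\Q_p$ and let $N$ be a positive integer prime to $p$. Then
\[
J_N(K)=\sum_{d\,|\,N}\ \frac Nd\,[\PP^{d-1}]\cdot\LL .
\]}

The generators on the right are the classes of Severi--Brauer varieties over finite extensions of $K$.
Thus these varieties account, up to cobordism, for all the others.

The proof rests on a formula for $[X]$ in terms of the components of the special fiber of a strict normal crossings (snc) model.
The class of such a divisor is governed by the formal group law of $\LL$, as in the theory of Levine and Morel \cite[\S3.1]{LM}, and is a complicated function of the multiplicities of the components.
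Passing to the logarithm of the group law makes it linear in the multiplicities (see Corollary~\ref{cor_log}).
This introduces denominators, but only through the coefficients $\lambda_j=[\PP^{j-1}]/j$ of the logarithm, and only linearly in them.
These denominators can be controlled exactly (see Appendix~\ref{sec_appendix}).
As in \cite{ELW}, Gabber's alterations remove the need to assume that an snc model exists.

The same formalism applies to fields of higher dimension.
For a prime $\ell$, let $I_h=(\ell,v_1,\ldots,v_{h-1})$ be Landweber's prime ideal of height $h$ in $\LL$ (see \ref{pt_landweber}).

\medskip
\noindent{\bf Theorem (see Theorem~\ref{thm_higher}).}
{\it Let $K=K_0((u_1))\cdots((u_m))$ and let $\ell$ be a prime.
If $K_0$ is algebraically closed of characteristic zero, then $J_\ell(K)=I_m$.
If $K_0$ is a finite extension of $\Q_p$ and $\ell\neq p$, then $J_\ell(K)=I_{m+2}$.}

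\medskip

This is an arithmetic analogue of the theorems of Conner--Floyd \cite{CF} and tom Dieck \cite{tD} on abelian $\ell$-groups acting without fixed points, and the use of the $\ell$-series in our proof is modeled on the topological argument.

In Section~\ref{sec_examples} we turn to concrete consequences over a $p$-adic field.
For a proper scheme of dimension $n$, the prime-to-$p$ part of the index divides $\lcm(1,\ldots,n+1)\cdot\chi(\mathcal F)$ for every coherent sheaf $\mathcal F$.
If $p$ is odd, every smooth projective threefold with $c_1^3-c_3\equiv2\pmod 4$ has a point of odd degree, and every prime Fano threefold of genus $2$, $6$, $7$, $9$, or $12$ has a zero-cycle of degree one.

We do not settle the $p$-primary part of the question.
In Section~\ref{sec_wild} we show that the first theorem extends to all $N$ for varieties that have an snc model or dimension at most $2p-3$.
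The general case would follow from embedded resolution of singularities in mixed characteristic.

\medskip
\noindent{\bf Notation.}
A \emph{variety} over a field is a smooth projective scheme of pure dimension over that field.
It need not be connected.
The index of the empty scheme is $0$.
For an abelian group $M$ and a prime $\ell$ we write $M_\Q=M\otimes\Q$ and $M_{(\ell)}=M\otimes\Z_{(\ell)}$.

\section{Cobordism classes and indices}

In this section we recall how cobordism classes are defined through Chern numbers, and we establish an integrality property (Lemma~\ref{lem_integral}).
The base field $k$ is arbitrary.

\begin{point}[The Lazard ring]\label{pt_lazard}
The Lazard ring $\LL$ is a graded polynomial ring over $\Z$ with one generator in each positive degree.
We identify it with the complex cobordism ring, graded by complex dimension.
The logarithm of its universal formal group law is
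\[
\log(t)=\sum_{j\geqslant1}\lambda_jt^j\in\LL_\Q[[t]],\qquad\lambda_j=\frac{[\PP^{j-1}]}{j},
\]
see \cite[\S4.1 and Appendix A2]{Ravenel}.
We denote by $\exp$ the inverse series, whose coefficients lie in $\Z[\lambda_2,\lambda_3,\ldots]$.
Since the group law is defined over $\LL$, for all integers $m_1,\ldots,m_r$ we have
\[
\exp\big(m_1\log(t_1)+\cdots+m_r\log(t_r)\big)\in(t_1,\ldots,t_r)\,\LL[[t_1,\ldots,t_r]].
\]
We set
\[
\Lambda=\sum_{j\geqslant1}\lambda_j\LL\subset\LL_\Q
\qquad\text{and}\qquad
S_N=\sum_{d\,|\,N}\frac Nd[\PP^{d-1}]\,\LL\subset\LL .
\]
As $\lambda_1=1$, the module $\Lambda$ contains $\LL$.
\end{point}

\begin{point}[Cobordism classes]\label{pt_class}
For a vector bundle $E$ with Chern roots $z_i$, set $\Td(E)=\prod_iz_i/\exp(z_i)$.
This is a series in the Chern classes of $E$ with coefficients in $\Z[\lambda_2,\lambda_3,\ldots]$.
It is multiplicative in exact sequences, so it extends to virtual bundles.
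The \emph{cobordism class} of a $k$-variety $Y$ is
\[
[Y]=\int_Y\Td(T_Y),
\]
where $\int_Y$ takes the degree over $k$ of the component of dimension zero.
For every field $k$, these classes belong to $\LL$ and generate it as a group \cite[Theorem 8.2]{Merkurjev}.
\end{point}

\begin{point}\label{pt_divisor}
For a line bundle $L$ on $Y$, write $\varepsilon(L)=\exp(c_1(L))$.
If $H$ is a smooth divisor on $Y$ and $\gamma$ is a series in Chern classes of bundles on $Y$, then the normal bundle sequence of $H$ gives
\[
\int_Y\Td(T_Y)\,\varepsilon\big(\calO(H)\big)\,\gamma=\int_H\Td(T_H)\,\gamma .
\]
\end{point}

\begin{point}[The ideals $J_N$]
We denote by $J_N(k)$ the subgroup of $\LL$ generated by the classes of the $k$-varieties of index divisible by $N$.
If there exists a $k$-morphism $Y'\to Y$, then $\ind(Y)$ divides $\ind(Y')$.
Applying this to the projections of a product, we see that $J_N(k)$ is a homogeneous ideal.
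\end{point}

\begin{examples}\label{ex_basic}\leavevmode
\begin{enumerate}
\item If $k$ is algebraically closed and $N>1$, then $J_N(k)=0$.
\item If $k$ is finite, then $J_N(k)=N\LL$.
Indeed, let $Y$ be a connected $k$-variety with field of constants $k'$.
By the Lang--Weil estimates $Y$ has index one over $k'$, hence index $[k':k]$ over $k$.
Its class over $k$ is $[k':k]$ times its class over $k'$, which gives one inclusion.
The extension of $k$ of degree $N$ gives the other.
\item If $K$ is a $p$-adic field, then $J_N(K)\supset S_N$ for every $N$.
Indeed, let $d$ divide $N$, let $K'$ be an extension of $K$ of degree $N/d$, and let $Y$ be the Severi--Brauer variety of a central division algebra of degree $d$ over $K'$.
As a $K$-variety, $Y$ has index $N$ and class $\frac Nd[\PP^{d-1}]$.
\end{enumerate}
\end{examples}

\begin{lemma}\label{lem_integral}
Let $Y$ be a $k$-variety of index divisible by $N$, let $L_1,\ldots,L_r$ be line bundles on $Y$, and let $g\in\LL[[t_1,\ldots,t_r]]$. Then
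\[
\int_Y\Td(T_Y)\,g\big(\varepsilon(L_1),\ldots,\varepsilon(L_r)\big)\in J_N(k).
\]
\end{lemma}

\begin{proof}
We argue by induction on $\dim Y$.
The classes $\varepsilon(L_i)$ are nilpotent, so we may assume that $g$ is a monomial.
If $g=1$, the integral is $[Y]$.
Otherwise we may assume that $t_1$ divides $g$, and that $\dim Y>0$, since in dimension zero the integral vanishes.

The Picard group of $Y$ is generated by smooth divisors.
Indeed, it is generated by very ample bundles $A$, and for large $m$ both $A^{\otimes m}$ and $A^{\otimes(m+1)}$ have a section with smooth divisor of zeros.
This is Bertini's theorem if $k$ is infinite and Poonen's theorem \cite[Theorem 1.1]{Poonen} if $k$ is finite.
Write then $L_1=\calO(\sum_jn_jH_j)$ with each $H_j$ smooth.
By \ref{pt_lazard} we have $\varepsilon(L_1)=\sum_j\varepsilon(\calO(H_j))\,g_j$, where each $g_j$ is a series over $\LL$ in the classes $\varepsilon(\calO(H_i))$.
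By \ref{pt_divisor}, our integral is a sum of integrals of the same kind over the varieties $H_j$.
These have index divisible by $N$, so the induction hypothesis applies.
\end{proof}

\section{Snc models and multiplicities}\label{sec_models}

In this section we compute the cobordism class of a variety on the special fiber of a model, and we reduce the study of $J_N$ to varieties that have a good model.
We denote by $R$ a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$, and perfect residue field $k$.

\begin{point}[Snc models]\label{pt_snc}
Let $X$ be a $K$-variety of dimension $n$.
An \emph{snc model} of $X$ is a regular, flat, projective $R$-scheme $\X$ with generic fiber $X$, whose reduced special fiber is a divisor with strict normal crossings.
Until \ref{ex_conic} we fix such a model and write its special fiber as
\[
\X_k=\sum_{i=1}^rm_iD_i .
\]
The components $D_i$ are regular and $k$ is perfect, so they are $k$-varieties of dimension $n$.
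\end{point}

The next lemma is one half of the index formula of \cite{CTS} and \cite[Theorem 8.2]{GLL}.
We recall its short proof.

\begin{lemma}\label{lem_index}
For every $i$, the integer $\ind(X)$ divides $m_i\ind(D_i)$.
\end{lemma}

\begin{proof}
Let $U\subset D_i$ be the complement of the other components.
As $D_i$ is regular, $\ind(D_i)$ is the greatest common divisor of the degrees of the closed points of its dense open subset $U$ \cite[Proposition 6.8]{GLL}.
Let $z$ be such a point, and let $f_1,\ldots,f_n\in\calO_{\X,z}$ lift a regular system of parameters of $\calO_{D_i,z}$.
Then $\calO_{\X,z}/(f_1,\ldots,f_n)$ is a discrete valuation ring with residue field $k(z)$, in which $\pi$ has valuation $m_i$.
It is finite over $R$ because $R$ is complete.
Its generic point is thus a closed point of $X$ of degree $m_i[k(z):k]$.
\end{proof}

\begin{point}\label{pt_intersection}
Let $\gamma$ be a series in Chern classes of vector bundles on $\X$, with coefficients in $\LL_\Q$.
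We will use the following two identities:
\begin{enumerate}
\item $\int_{D_i}c_1(\calO(D_j))\,\gamma=\int_{D_j}c_1(\calO(D_i))\,\gamma$;
\item $\int_X\gamma=\sum_im_i\int_{D_i}\gamma$.
\end{enumerate}
In (i), for $i\neq j$ both sides are equal to $\int_{D_i\cap D_j}\gamma$.
Identity (ii) is the invariance of intersection numbers under specialization \cite[\S20.3]{Fulton}.
\end{point}

\begin{point}[The virtual tangent bundle]\label{pt_tangent}
Embed $\X$ in a projective space $P$ over $R$.
This is a regular embedding, and we set $T=T_{P/R}|_\X-N_{\X/P}$.
The virtual bundle $T$ restricts to $T_X$ on $X$.
The normal bundle of $D_i$ in $P$ can be computed from either of the chains $D_i\subset\X\subset P$ and $D_i\subset P_k\subset P$, so that
\[
\calO(D_i)|_{D_i}+N_{\X/P}|_{D_i}=N_{D_i/P_k}+\calO_{D_i}
\]
in the Grothendieck group of $D_i$.
Hence $T|_{D_i}=T_{D_i}+\calO(D_i)|_{D_i}-\calO_{D_i}$, and
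\[
\Td(T)|_{D_i}=\Td(T_{D_i})\cdot\Td\big(\calO(D_i)\big)|_{D_i}.
\]
\end{point}

\begin{point}[The bracket]\label{pt_bracket}
Let $\mathfrak a$ be the ideal $(x_1,\ldots,x_r)$ of $\LL_\Q[[x_1,\ldots,x_r]]$.
For an element $g=\sum_ix_ig_i$ of $\mathfrak a$ we set
\[
\br g=\sum_{i=1}^r\int_{D_i}\Td(T)\,g_i\big(c_1(\calO(D_1)),\ldots,c_1(\calO(D_r))\big)\in\LL_\Q .
\]
This does not depend on the choice of the $g_i$.
Indeed, the $x_i$ form a regular sequence, so their relations are generated by the relations $x_i\cdot x_j-x_j\cdot x_i=0$, and every multiple of one of these contributes zero by \ref{pt_intersection}(i).
The bracket is $\LL_\Q$-linear.
We write
\[
t_i=\exp(x_i)\qquad\text{and}\qquad s=m_1x_1+\cdots+m_rx_r ,
\]
and we regard $\LL[[t]]=\LL[[t_1,\ldots,t_r]]$ as a subring of $\LL_\Q[[x_1,\ldots,x_r]]$.
\end{point}

\begin{proposition}\label{prop_bracket}
The bracket has the following properties:
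\begin{enumerate}
\item it vanishes on $\mathfrak a^{n+2}$;
\item if $g\in\LL[[t]]$ and $M$ divides $\ind(D_i)$, then $\br{t_ig}\in J_M(k)$; in particular, the bracket maps $(t_1,\ldots,t_r)\LL[[t]]$ to $\LL$;
\item $\br{sg}=g(0)[X]$ for every $g\in\LL_\Q[[x_1,\ldots,x_r]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because $\dim D_i=n$.
For (ii), write $t_ig=x_i\cdot\frac{\exp(x_i)}{x_i}g$.
By \ref{pt_tangent} we obtain
\[
\br{t_ig}=\int_{D_i}\Td(T_{D_i})\,g\big(\varepsilon(\calO(D_1)),\ldots,\varepsilon(\calO(D_r))\big),
\]
which lies in $J_M(k)$ by Lemma~\ref{lem_integral}.
Part (iii) follows from \ref{pt_intersection}(ii), since the bundles $\calO(D_j)$ are trivial on $X$.
\end{proof}

\begin{corollary}\label{cor_log}
We have
\[
[X]=\sum_{j=1}^{n+1}\lambda_j\sum_{i=1}^rm_i\br{t_i^j},
\]
and $\br{t_i^j}\in J_M(k)$ whenever $M$ divides $\ind(D_i)$.
\end{corollary}

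\begin{proof}
Apply the proposition to $s=\sum_im_i\log(t_i)$.
\end{proof}

\begin{example}\label{ex_conic}
Let $K$ be a $p$-adic field with $p$ odd and let $X$ be the conic without rational points.
It has an snc model with special fiber $D_1+2D_2$, where $D_1$ is geometrically a pair of disjoint lines of self-intersection $-2$ and $D_2$ is a line of self-intersection $-1$.
The corollary reads
\[
[X]=\big(2[\PP^1]+2[\PP^1]\big)+\tfrac12[\PP^1]\cdot(-4-2)=[\PP^1].
\]
Each component contributes even coefficients, the first because of its field of constants and the second because of its multiplicity.
The class $[X]$ fails to be divisible by $2$ only because of the denominator of $\lambda_2$.
\end{example}

\begin{point}\label{pt_tools}
Assume now that $K$ has characteristic zero, and let $X$ be a connected $K$-variety.
We need the following two results.
\begin{enumerate}
\item Let $\ell$ be a prime invertible in $k$.
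There exist a connected $K$-variety $X'$ that has an snc model and a generically finite surjective morphism $X'\to X$ of degree prime to $\ell$.
This is Gabber's theorem \cite[Theorem 2.4]{IT}, applied to a flat projective model of $X$.
The theorem provides a regular model over a finite extension of $R$, which we view as an $R$-scheme; its normal crossings can be made strict by blowing up strata.
\item If $f\colon X'\to X$ is a generically finite surjective morphism of connected $K$-varieties, then $[X']-\deg(f)[X]$ is an $\LL$-linear combination of classes of $K$-varieties that map to $X$ and have smaller dimension than $X$.
This is the generalized degree formula of Levine and Morel \cite[Theorem 4.4.7]{LM}, pushed forward to the point.
\end{enumerate}
\end{point}

\begin{lemma}\label{lem_reduction}
Assume that $K$ has characteristic zero.
Let $\ell$ be a prime invertible in $k$, let $a\geqslant0$, and let $\Gamma$ be an $\LL_{(\ell)}$-submodule of $\LL_\Q$.
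If $\Gamma$ contains the class of every $K$-variety that has an snc model and index divisible by $\ell^a$, then $J_{\ell^a}(K)\subset\Gamma$.
\end{lemma}

\begin{proof}
Let $X$ be a $K$-variety of index divisible by $\ell^a$.
We show that $[X]\in\Gamma$ by induction on $\dim X$, and we may assume that $X$ is connected.
Choose $f\colon X'\to X$ as in \ref{pt_tools}(i).
Every variety that maps to $X$ has index divisible by $\ell^a$.
Therefore $[X']\in\Gamma$ by hypothesis, and $[X']-\deg(f)[X]\in\Gamma$ by \ref{pt_tools}(ii) and induction.
As $\deg(f)$ is a unit of $\Z_{(\ell)}$, the lemma follows.
\end{proof}

\section{Varieties over $p$-adic fields}

In this section we prove the first theorem of the introduction.

\begin{theorem}\label{thm_main}
Let $K$ be a finite extension of $\Q_p$ and let $N$ be a positive integer prime to $p$. Then
\[
J_N(K)=\LL\cap N\Lambda=\sum_{d\,|\,N}\frac Nd[\PP^{d-1}]\,\LL .
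\]
\end{theorem}

The main step passes from the residue field to the fraction field.
We state it in a form that can be iterated.
For an $\LL$-submodule $\Gamma$ of $\LL_\Q$, we write $\Lambda\Gamma=\sum_j\lambda_j\Gamma$.

\begin{proposition}\label{prop_step}
Let $K$ be a complete discretely valued field of characteristic zero with perfect residue field $k$, let $\ell$ be a prime invertible in $k$, and let $\Gamma$ be an $\LL_{(\ell)}$-submodule of $\LL_\Q$.
If $J_{\ell^a}(k)\subset\ell^a\Gamma$ for all $a\geqslant0$, then $J_{\ell^a}(K)\subset\ell^a\Lambda\Gamma$ for all $a\geqslant0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_reduction} it is enough to consider a $K$-variety $X$ of index divisible by $\ell^a$ that has an snc model.
With the notation of \ref{pt_snc}, let $\ell^{b_i}$ be the largest power of $\ell$ dividing $\ind(D_i)$.
By Lemma~\ref{lem_index}, $\ell^a$ divides $m_i\ell^{b_i}$.
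Hence, for all $i$ and all $j\geqslant1$,
\[
m_i\br{t_i^j}\in m_iJ_{\ell^{b_i}}(k)\subset m_i\ell^{b_i}\Gamma\subset\ell^a\Gamma .
\]
Corollary~\ref{cor_log} now gives $[X]\in\ell^a\Lambda\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $X$ be a $K$-variety of index divisible by $N$.
We claim that $[X]/N\in\Lambda$, which can be checked after localizing at each prime $\ell$.
If $\ell$ does not divide $N$, then $[X]/N\in\LL_{(\ell)}\subset\Lambda_{(\ell)}$.
If $\ell$ divides $N$, then $\ell\neq p$.
By Example~\ref{ex_basic}(ii), Proposition~\ref{prop_step} applies with $\Gamma=\LL_{(\ell)}$, and it yields $[X]/N\in\Lambda_{(\ell)}$.

This proves that $J_N(K)\subset\LL\cap N\Lambda$.
The latter ideal is $S_N$ by Proposition~\ref{prop_denominators}, and $S_N\subset J_N(K)$ by Example~\ref{ex_basic}(iii).
\end{proof}

\begin{remarks}\label{rem_main}\leavevmode
\begin{enumerate}
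\item If $K$ is complete with algebraically closed residue field of characteristic zero, then $J_N(K)=N\LL$ for all $N$.
This is the theorem of Esnault, Levine, and Wittenberg \cite{ELW}, and it can also be read off the bracket.
Indeed, if $X$ has an snc model and index divisible by $N$, then $N$ divides all the $m_i$.
Thus $\exp(s/N)$ lies in $(t_1,\ldots,t_r)\LL[[t]]$, so that $[X]/N=\br{\exp(s/N)}\in\LL$, and Lemma~\ref{lem_reduction} gives the general case.
\item Let $K$ be a $p$-adic field and let $\alpha$ be its Brauer class of invariant $1/N$.
A theorem of Roquette and Lichtenbaum \cite{Lichtenbaum} says that the function field of a curve of index $N$ splits $\alpha$.
The generators in Example~\ref{ex_basic}(iii) can be chosen so as to split $\alpha$, since $\alpha$ has invariant $1/d$ over $K'$.
For $N$ prime to $p$, Theorem~\ref{thm_main} therefore extends that result to all dimensions up to cobordism: the class of a variety of index $N$ is an integral combination of classes of connected varieties whose function fields split $\alpha$.
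\end{enumerate}
\end{remarks}

\section{Fields of iterated Laurent series}

In this section we show that, for a prime $\ell$, each discrete valuation raises the height of the ideal $J_\ell$ by one.

\begin{point}[Landweber ideals]\label{pt_landweber}
Fix a prime $\ell$ and write
\[
[\ell](t)=\exp\big(\ell\log(t)\big)=\sum_{j\geqslant1}a_jt^j\in\LL[[t]].
\]
For $h\geqslant0$, let $I_h$ be the ideal of $\LL$ generated by the $a_j$ with $j<\ell^h$, and set $v_h=a_{\ell^h}$.
Thus $I_0=0$ and $v_0=\ell$.
It is classical that $I_h$ is a prime ideal, that $v_h\notin I_h$, and that $I_{h+1}=I_h+v_h\LL$; see \cite{Landweber} and \cite[Appendix A2]{Ravenel}.
\end{point}

\begin{point}\label{pt_fields}
We consider a field $K=K_0((u_1))\cdots((u_m))$ of one of the following two kinds:
\begin{enumerate}
\item $K_0$ is algebraically closed of characteristic zero and $m\geqslant1$, in which case we set $h=m$ and $p=1$;
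\item $K_0$ is a finite extension of $\Q_p$ and $m\geqslant0$, in which case we set $h=m+2$.
\end{enumerate}
In both cases $h$ is the cohomological dimension of $K$.
We set $\Lambda^0=\LL$ and $\Lambda^{i+1}=\Lambda\Lambda^i$.
\end{point}

\begin{theorem}\label{thm_higher}
Let $K$, $h$, and $p$ be as in \ref{pt_fields}. Then:
\begin{enumerate}
\item $J_\ell(K)=I_h$ for every prime $\ell\neq p$;
\item $J_N(K)\subset N\Lambda^{h-1}$ for every $N$ prime to $p$.
\end{enumerate}
\end{theorem}

We prove the two inclusions of (i) separately, starting with the upper bound.

\begin{proposition}\label{prop_height}
Let $K$ be a complete discretely valued field of characteristic zero with perfect residue field $k$, let $\ell$ be a prime invertible in $k$, and let $h\geqslant0$.
If $J_\ell(k)\subset I_h$, then $J_\ell(K)\subset I_{h+1}$.
\end{proposition}

\begin{proof}
Since $I_{h+1}$ contains $\ell$, we have $\LL\cap(I_{h+1})_{(\ell)}=I_{h+1}$.
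By Lemma~\ref{lem_reduction} it is therefore enough to consider a $K$-variety $X$ of index divisible by $\ell$ that has an snc model.
With the notation of \ref{pt_bracket}, set
\[
y=\exp\Big(\sum_{\ell\,|\,m_i}\frac{m_i}{\ell}\,x_i\Big).
\]
By \ref{pt_lazard}, both $y$ and $\exp(s)$ lie in $(t_1,\ldots,t_r)\LL[[t]]$.
The series $\exp(s)-[\ell](y)$ vanishes when we set $t_i=0$ for all $i$ such that $\ell\nmid m_i$, so it belongs to the ideal of $\LL[[t]]$ generated by these $t_i$.
For each such $i$, Lemma~\ref{lem_index} shows that $\ell$ divides $\ind(D_i)$.
Parts (ii) and (iii) of Proposition~\ref{prop_bracket} then give the following congruences modulo $I_h$:
\begin{equation}\tag{$*$}
\big\langle y^j\,[\ell](y)\big\rangle\equiv\big\langle y^j\exp(s)\big\rangle=
\begin{cases}[X]&\text{if }j=0,\\0&\text{if }j\geqslant1.\end{cases}
\end{equation}

For $q\geqslant1$, let $c_q$ be the image of $\br{y^q}\in\LL$ in the integral domain $\LL/I_h$.
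We have $c_q=0$ for $q\geqslant\dim X+2$, and the left-hand side of $(*)$ reduces to
\[
v_h\,c_{j+\ell^h}+\sum_{i>\ell^h}a_i\,c_{j+i}.
\]
Suppose that $c_q\neq0$ for some $q>\ell^h$, and take the largest such $q$.
Then $(*)$ with $j=q-\ell^h$ reads $v_hc_q=0$, which is impossible because $v_h\notin I_h$.
Hence $c_q=0$ for all $q>\ell^h$.
Now $(*)$ with $j=0$ reads $[X]\equiv v_hc_{\ell^h}$, so that $[X]\in I_h+v_h\LL=I_{h+1}$.
\end{proof}

For the lower bound we use the classical construction of anisotropic forms over a discretely valued field.
We call a form \emph{$\ell$-anisotropic} if it has no nontrivial zero over any finite extension of degree prime to $\ell$.

\begin{lemma}\label{lem_forms}
Let $K$ be a complete discretely valued field of characteristic zero whose residue field carries an $\ell$-anisotropic form of degree $\ell$ in $w$ variables.
Then for every $w'\leqslant\ell w$ there is a nonsingular $\ell$-anisotropic form of degree $\ell$ in $w'$ variables over $K$.
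\end{lemma}

\begin{proof}
Lift the given form to a form $f$ over the valuation ring $R$ of $K$.
Take disjoint sets $\mathbf z_0,\ldots,\mathbf z_{\ell-1}$ of $w$ variables and consider
\[
G=\sum_{i=0}^{\ell-1}\pi^if(\mathbf z_i)+\pi^\ell G',
\]
where $G'$ is any form of degree $\ell$ over $R$ in all the variables.
Let $K'$ be an extension of $K$ of degree prime to $\ell$, with normalized valuation $\nu$.
Its ramification index $e=\nu(\pi)$ and its residue degree are prime to $\ell$.
Evaluate $G$ at a vector over $K'$ whose coordinates have minimal valuation zero.
For each nonzero block $\mathbf z_i$, the term $\pi^if(\mathbf z_i)$ has valuation $ie+\ell\nu(\mathbf z_i)$, where $\nu(\mathbf z_i)$ is the least valuation of a coordinate of the block.
These integers are pairwise distinct modulo $\ell$, and the smallest of them is less than $\ell e$.
Hence $G$ does not vanish at this vector, and $G$ is $\ell$-anisotropic.

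The same holds for the restriction of $G$ to $w'$ of the variables.
Since $R$ is infinite, we can choose $G'$ so that this restriction has nonzero discriminant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_higher}]
By Example~\ref{ex_basic}, the ideal $J_\ell$ equals $I_0$ for an algebraically closed field and $I_1$ for a finite field.
Applying Proposition~\ref{prop_height} along the successive residue fields of $K$, we get $J_\ell(K)\subset I_h$.

Conversely, the form $z^\ell$ over an algebraically closed field is $\ell$-anisotropic, and so is the norm form of the extension of degree $\ell$ of a finite field.
Applying Lemma~\ref{lem_forms} repeatedly, we obtain for $1\leqslant q<\ell^h$ a smooth hypersurface $H_q\subset\PP^q_K$ of degree $\ell$ whose index is divisible by $\ell$.
By \ref{pt_divisor},
\[
[H_q]=\int_{\PP^q}\Td(T_{\PP^q})\,[\ell]\big(\varepsilon(\calO(1))\big)=a_q+\sum_{j<q}a_j[\PP^{q-j}].
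\]
By induction on $q$, the ideal $J_\ell(K)$ contains $a_q$ for all $q<\ell^h$.
This proves (i).

Part (ii) can be checked after localizing at each prime factor of $N$.
It then follows by repeated application of Proposition~\ref{prop_step}, starting from Remark~\ref{rem_main}(i) in case \ref{pt_fields}(i) and from Example~\ref{ex_basic}(ii) in case \ref{pt_fields}(ii).
\end{proof}

\section{Euler characteristics, surfaces, and threefolds}\label{sec_examples}

In this section $K$ is a finite extension of $\Q_p$.
We extract numerical criteria from Theorem~\ref{thm_main} by applying suitable linear forms on $\LL$.

\begin{corollary}\label{cor_euler}
Let $X$ be a nonempty proper $K$-scheme of dimension $n$ and let $\mathcal F$ be a coherent sheaf on $X$.
Then the prime-to-$p$ part of $\ind(X)$ divides $\lcm(1,\ldots,n+1)\cdot\chi(X,\mathcal F)$.
\end{corollary}

\begin{proof}
Let $N$ be the prime-to-$p$ part of $\ind(X)$.
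We use the same d\'evissage as \cite{ELW}.
For each integral closed subscheme $Z$ of $X$, choose a birational morphism $f\colon Y\to Z$ from a $K$-variety, using Chow's lemma and resolution of singularities.
The classes of $Rf_*\calO_Y$ and of $\calO_Z$ differ by classes supported in smaller dimension.
The former therefore generate the Grothendieck group of coherent sheaves on $X$, and it is enough to treat $\chi(Y,\calO_Y)$.

The index of $Y$ is divisible by $N$ and $\dim Y\leqslant n$.
By Theorem~\ref{thm_main} and homogeneity, $[Y]$ is an $\LL$-linear combination of the classes $\frac Nd[\PP^{d-1}]$ with $d\,|\,N$ and $d\leqslant n+1$.
Applying the Todd genus $\LL\to\Z$, we find that $\chi(Y,\calO_Y)$ is an integral combination of the corresponding integers $N/d$.
\end{proof}

\begin{point}[Rationally connected varieties]
Let $X$ be a geometrically rationally connected $K$-variety of dimension $n$, so that $\chi(X,\calO_X)=1$.
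Then every prime power that divides $\ind(X)$ and is prime to $p$ is at most $n+1$.
Severi--Brauer varieties show that this bound is optimal.
It has no analogue over a general field, where a product of $n$ generic conics has index $2^n$.
\end{point}

\begin{point}[Surfaces]
Assume that $p$ is odd and let $X$ be a $K$-variety of dimension two.
Its index divides $c_1^2+c_2=12\chi(\calO_X)$, and Corollary~\ref{cor_euler} bounds its $2$-primary part.
We obtain
\[
\ind(X)\ \big|\ \gcd\big(c_1^2,\,c_2,\,6\chi(\calO_X)\big).
\]
Thus the index of a K3 surface divides $12$, and that of an Enriques surface divides $6$.
For a del Pezzo surface of degree four we recover the fact that the index divides $2$, which is known from \cite{CV}.
\end{point}

The next criterion gives points of degree prime to $\ell$ on varieties whose Chern numbers may all be divisible by $\ell$.
For a variety $X$ of dimension $n$, let $s_n(X)$ be the degree of the sum of the $n$-th powers of the Chern roots of $T_X$.

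\begin{corollary}\label{cor_s}
Let $\ell\neq p$ be a prime and let $X$ be a $K$-variety of dimension $n=\ell^q-1$, with $q\geqslant2$.
If $\ell^2$ does not divide $s_n(X)$, then $X$ has a closed point of degree prime to $\ell$.
\end{corollary}

\begin{proof}
Recall that $s_n$ is a linear form on the degree $n$ part of $\LL$, that it vanishes on products of two elements of positive degree, and that its values are divisible by $\ell$ when $n+1$ is a power of $\ell$ \cite[Chapter VII]{Stong}.
If $\ell$ divides $\ind(X)$, then Theorem~\ref{thm_main} gives $[X]=\ell\beta+[\PP^{\ell-1}]\beta'$, with $\beta$ of degree $n$ and $\beta'$ of degree $n-\ell+1>0$.
Hence $s_n(X)=\ell s_n(\beta)$ is divisible by $\ell^2$.
\end{proof}

\begin{point}[Threefolds]
Assume that $p$ is odd.
For a threefold we have $s_3=c_1^3-3c_1c_2+3c_3$ and $c_1c_2=24\chi(\calO_X)$.
By Corollary~\ref{cor_s}, a threefold over $K$ has a point of odd degree as soon as
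\[
c_1^3-c_3\equiv2\pmod4 .
\]
This applies to every Calabi--Yau threefold whose Euler number is congruent to $2$ modulo $4$.
It also applies to forms of the following Fano threefolds, whose geometric Picard group is generated by the canonical class (see \cite[\S12.2]{IP} for the invariants).

\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
{\bf genus} & $2$ & $6$ & $7$ & $9$ & $12$\\ \hline
$h^{1,2}$ & $52$ & $10$ & $7$ & $3$ & $0$\\ \hline
$c_1^3$ & $2$ & $10$ & $12$ & $16$ & $22$\\ \hline
$c_3=4-2h^{1,2}$ & $-100$ & $-16$ & $-10$ & $-2$ & $4$\\ \hline
\end{tabular}
\end{center}

\noindent In each column $c_1^3-c_3\equiv2\pmod4$ and $\gcd(c_1^3,c_3)=2$.
All these threefolds therefore have a zero-cycle of degree one over $K$.
\end{point}

\section{The wild case}\label{sec_wild}

In this section we allow $N$ to be divisible by $p$.
The inclusion $S_N\subset J_N(K)$ holds for all $N$, and we can prove the opposite inclusion for two classes of varieties.

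\begin{proposition}\label{prop_wild}
Let $K$ be a finite extension of $\Q_p$, let $X$ be a $K$-variety of dimension $n$, and let $N$ be any divisor of $\ind(X)$.
If $X$ has an snc model, or if $n\leqslant2p-3$, then $[X]\in S_N$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop_denominators} it suffices to show that $[X]/N\in\Lambda$.
If $X$ has an snc model, then Example~\ref{ex_basic}(ii) and Lemma~\ref{lem_index} give
\[
m_i\br{t_i^j}\in m_i\ind(D_i)\LL\subset N\LL ,
\]
and we conclude by Corollary~\ref{cor_log}.

Suppose now that $n\leqslant2p-3$.
By Theorem~\ref{thm_main} we have $[X]/N\in\Lambda_{(\ell)}$ for all $\ell\neq p$.
All Chern numbers of $X$ are divisible by $N$, so by \ref{pt_class} the element $[X]/N$ is an integral combination of monomials $\lambda_{j_1}\cdots\lambda_{j_q}$ with $\sum_i(j_i-1)=n$.
In such a monomial at most one index $j_i$ is at least $p$, and the other factors lie in $\LL_{(p)}$.
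Hence $[X]/N\in\Lambda_{(p)}$.
\end{proof}

\begin{point}
The assumption that $N$ is prime to $p$ enters the proof of Theorem~\ref{thm_main} only through Gabber's theorem.
We expect that $J_N(K)=S_N$ for all $N$, but we have not proved it.
For the fields of \ref{pt_fields} with $h\geqslant3$, we also do not know whether $J_N(K)=\LL\cap N\Lambda^{h-1}$.
\end{point}

\appendix

\section{Denominators of the logarithm}\label{sec_appendix}

In this appendix we prove the algebraic statement used in Theorem~\ref{thm_main}.
It holds for every positive integer $N$.

\begin{point}\label{pt_typical}
Fix a prime $\ell$.
We recall two classical facts on formal group laws.
\begin{enumerate}
\item By Cartier's theorem \cite[A2.1.18]{Ravenel}, the universal group law is isomorphic over $\LL_{(\ell)}$ to the $\ell$-typical law with logarithm $\sum_{i\geqslant0}\lambda_{\ell^i}t^{\ell^i}$.
In other words, there is a series $\varphi\in t\,\LL_{(\ell)}[[t]]$ such that
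\[
\log(t)=\sum_{i\geqslant0}\lambda_{\ell^i}\,\varphi(t)^{\ell^i}.
\]
\item By Hazewinkel's formula \cite[A2.2.1 and A2.2.3]{Ravenel}, there are elements $w_1,w_2,\ldots$ of $\LL_{(\ell)}$ such that, for all $q\geqslant1$,
\[
\ell\,\lambda_{\ell^q}=\sum_{i=0}^{q-1}\lambda_{\ell^i}\,w_{q-i}^{\ell^i}.
\]
\end{enumerate}
\end{point}

\begin{proposition}\label{prop_denominators}
We have $\LL\cap N\Lambda=S_N$.
\end{proposition}

\begin{proof}
The generators of $S_N$ are the elements $N\lambda_d$ with $d\,|\,N$, so $S_N\subset\LL\cap N\Lambda$.
We prove the converse after localizing at a prime $\ell$.
Let $\ell^a$ be the largest power of $\ell$ dividing $N$, and set
\[
\Lambda_q=\sum_{i=0}^q\lambda_{\ell^i}\LL_{(\ell)}.
\]
Then $\ell^q\Lambda_q\subset\LL_{(\ell)}$.
By \ref{pt_typical}(i) the module $\Lambda_{(\ell)}$ is the union of the $\Lambda_q$, and by \ref{pt_typical}(ii) we have $\ell\lambda_{\ell^q}\in\Lambda_{q-1}$ for $q\geqslant1$.

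Let $z\in\Lambda_{(\ell)}$ be such that $\ell^az\in\LL_{(\ell)}$, and let $q\geqslant0$ be the least integer such that $z\in\Lambda_q$.
We claim that $q\leqslant a$.
To see this we may assume that $q\geqslant1$, and write $z=c\lambda_{\ell^q}+z'$ with $c\in\LL_{(\ell)}$ and $z'\in\Lambda_{q-1}$.
By the minimality of $q$, the element $c$ is not divisible by $\ell$.
Moreover,
\[
\ell^qz\equiv c\,[\PP^{\ell^q-1}]\pmod{\ell\LL_{(\ell)}}.
\]
The class of a projective space is not divisible by $\ell$, as its Todd genus is $1$.
Since $\LL/\ell\LL$ is an integral domain, it follows that $\ell^qz\notin\ell\LL_{(\ell)}$.
As $\ell^az\in\LL_{(\ell)}$, this forces $q\leqslant a$.

Thus $Nz$ is an $\LL_{(\ell)}$-linear combination of the elements $N\lambda_{\ell^i}$ with $i\leqslant a$, all of which belong to $S_N$.
\end{proof}

\end{document}
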